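\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate,booktabs}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\title{A Three-Agent Gadget for the Complexity \\ of the Core in Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an additive hedonic game, agents are divided into coalitions, and each agent adds up the values she assigns to her partners. Peters (2017) showed that the existence of a core-stable or a strict-core-stable partition is $\Sigma_2^p$-complete to decide, even for symmetric games in which each agent has non-zero values for at most 10 others. We give a simpler, self-contained proof, which also lowers 10 to 8. It rests on a gadget of three agents that has only three non-trivial coalitions. The same idea gives a short proof of the corresponding theorem for the strict core under dichotomous preferences.
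\end{abstract}

\section{Introduction}

When people split into teams, what matters to each of them is often just who her teammates are. \emph{Hedonic games} model this situation \cite{Banerjee2001,Bogomolnaia2002}. A division into teams is in the \emph{core} if no group could make all its members better off by leaving to form a new team. It is in the \emph{strict core} if no group could even make one member better off without harming another. Both sets can be empty, so it is natural to ask how hard it is to tell whether they are.

For \emph{additive} games, Woeginger \cite{Woeginger2013} showed that the question for the core is $\Sigma_2^p$-complete. Peters \cite{Peters2017} proved the same for the strict core, and showed that both problems stay hard for symmetric games of maximum degree 10. In his reduction, a partition encodes an assignment to the existential variables of a formula, and one large coalition blocks it if that assignment can be extended to satisfy a list of clauses.

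Such a reduction has to do two things besides checking clauses. It must offer a choice between two stable states for each existential variable, and it must prevent the large coalition from being part of a stable partition itself. Peters does both at once, with six agents per variable. The resulting interplay between variables and clauses accounts for most of his proof. One direction rules out, type by type, the agents who might profit from a deviation. The other distinguishes cases according to which literals of a variable have joined the clauses.

In this paper, we separate the two tasks, and find that a triangle can do either one. A variable is represented by its two literals and a \emph{host}. One additional triangle, attached to the clauses with higher valuations, breaks up the large coalition. A single rule for all hosts ensures that every relevant coalition either stays inside one gadget or is the large coalition. Both directions of the proof can then be read off a table with three rows. We first show the triangle at work in games with dichotomous preferences; the proof for additive games in Section~\ref{sec:additive} does not depend on that warm-up.

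\section{Preliminaries}

A \emph{hedonic game} consists of a finite set $N$ of agents, where agent $i$ has a utility $u_i(S)$ for each coalition $S\subseteq N$ containing her. Her utility in a partition $\pi$ of $N$ is her utility for her own part. A non-empty coalition $S$ \emph{blocks} $\pi$ if all its members have higher utility in $S$ than in $\pi$. It \emph{weakly blocks} $\pi$ if some member has higher utility and no member has lower utility. A partition is \emph{core-stable} if nothing blocks it, and \emph{strict-core-stable} if nothing weakly blocks it.

In a \emph{Boolean} game, each agent has a \emph{goal}, a propositional formula whose atoms are agents. She is \emph{satisfied} in $S$, with utility 1, if her goal holds when exactly the members of $S$ are true. Otherwise her utility is 0.

In an \emph{additive} game, $u_i(S)=\sum_{j\in S\setminus\{i\}}v_i(j)$ for integer \emph{valuations} $v_i(j)$. The game is \emph{symmetric} if $v_i(j)=v_j(i)$ throughout, and we then write $v(i,j)$. The \emph{degree} of $i$ is the number of agents $j$ with $v(i,j)\neq0$. Two agents are \emph{friends} if $v(i,j)>0$, and a coalition is \emph{connected} if the friendship graph on it is connected. Splitting a coalition into its connected components discards only non-positive valuations, so it lowers nobody's utility. This has two standard consequences for symmetric games.
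\begin{enumerate}[(C1)]
\item A weakly blocked partition is weakly blocked by a connected coalition: take the component of a member who gains.
\item If a core-stable partition exists, then there is one whose coalitions are all connected.
\end{enumerate}

All existence problems in this paper lie in $\Sigma_2^p$, since they ask for a partition such that every coalition passes a polynomial-time test. So only hardness needs proof.

\section{Related Work}

Sung and Dimitrov \cite{Sung2010} proved NP-hardness of core and strict-core existence for additive games, and Aziz et al.\ \cite{Aziz2013} extended this to symmetric games. Since Woeginger's theorem \cite{Woeginger2013}, further $\Sigma_2^p$-hardness proofs have appeared. Ohta et al.\ \cite{Ohta2017} treat both solution concepts using only three different valuations, but their games are neither symmetric nor of bounded degree. Hanaka et al.\ \cite{Hanaka2024} prove $\Sigma_2^p$-hardness for symmetric games of bounded vertex cover number, and a conditional lower bound in terms of treewidth for games of bounded degree. Their results concern the core rather than the strict core. Boolean games are due to Aziz et al.\ \cite{Aziz2016}.

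The closest work is that of Peters \cite{Peters2017}, which to our knowledge contains the only earlier proof covering both solution concepts for symmetric games of bounded degree. We keep several of his ideas: the cycle of clause agents, helpers that guarantee them a minimum utility (our hosts generalise these), a negative valuation between complementary literals, the use of an extra variable, and the three-way equivalence that handles both solution concepts together. What is new is the triangle, and the way the extra copy of it destabilises the large coalition. That copy creates a cycle of three coalitions, each blocking the previous one, as in the roommates example of Gale and Shapley \cite{Gale1962}.

\section{A Convenient Hard Problem}

Let $\psi$ be a CNF formula over disjoint sets of variables $X$ and $Y$. Call an assignment to $X$ a \emph{dead end} if no assignment to $Y$ extends it to a satisfying assignment of $\psi$. Stockmeyer \cite{Stockmeyer1976} proved that it is $\Sigma_2^p$-complete to decide the truth of $\exists X\,\forall Y\,\phi$ for $\phi$ in 3DNF. Taking $\psi=\lnot\phi$, this says that the following problem is $\Sigma_2^p$-complete.

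\medskip\noindent
\textbf{DEAD END}\\
\textbf{Instance:} A CNF formula $\psi(X,Y)$ with at most three literals per clause.\\
\textbf{Question:} Does $\psi$ have a dead end?
\medskip

\noindent
As in \cite{Peters2017}, we bound occurrences by the usual cycle of implications \cite{Tovey1984}.

\begin{proposition}\label{prop:restricted}
\textup{DEAD END} remains $\Sigma_2^p$-hard if $X\ne\emptyset$, each $Y$-literal lies in one or two clauses, and each $X$-literal lies in exactly one clause, which consists of that literal and one $Y$-literal.
\end{proposition}
\begin{proof}
By adding clauses $w\lor\bar w$, we may assume that $X\neq\emptyset$ and that every variable occurs. For each variable $w$, replace its $r$ occurrences by new $Y$-variables $w_1,\dots,w_r$, keeping signs, and add the clauses $w\to w_1,\ w_1\to w_2,\ \dots,\ w_r\to w$. They hold exactly when all copies equal $w$, so the dead ends do not change. The new clauses contain each literal over $w,w_1,\dots,w_r$ once, while the old clauses now contain each $w_i$ once and do not contain $w$.
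\end{proof}

\section{Warm-Up: Boolean Hedonic Games}

The triangle stores a truth value by either admitting its host or leaving her out. The two literals disagree about which is better.

\begin{theorem}[Peters \cite{Peters2017}]\label{thm:boolean}
Deciding whether a Boolean hedonic game has a strict-core-stable partition is $\Sigma_2^p$-complete.
\end{theorem}
\begin{proof}
Given $\psi(X,Y)$ with $X\neq\emptyset$, take agents $x,\bar x,h_x$ for each $x\in X$, an agent $y$ for each $y\in Y$, and an agent $g$. The agents $h_x$ and $y$ are always satisfied. The other goals are
\[
x:\ \bar x\land h_x,\qquad \bar x:\ x\land\lnot h_x,\qquad g:\ \psi\land\textstyle\bigwedge_{x\in X}(x\leftrightarrow\lnot\bar x),
\]
where negative literals in $\psi$ are read as negated atoms. A literal agent can only be satisfied in the company of her complement, who is then unsatisfied.

Let $\mathcal A$ be a dead end. Form $\{x,\bar x\}$ for true $x$ and $\{x,\bar x,h_x\}$ for false $x$, and leave all others alone. Exactly $g$ and the true $X$-literals are unsatisfied. In a weakly blocking coalition $S$, no literal can gain, as her complement would lose. So $g$ gains, and $S$ contains exactly one literal of each $x\in X$. That literal is unsatisfied in $S$, so she must be true under $\mathcal A$. Thus $S$ describes a satisfying extension of $\mathcal A$, a contradiction.

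Conversely, let $\pi$ be strict-core-stable. For each $x\in X$, one literal is satisfied, since otherwise $\{x,\bar x\}$ weakly blocks. So $x$ and $\bar x$ are together, and $g$ is unsatisfied. Make the unsatisfied literals true. If this assignment had a satisfying extension, then $g$, the true $X$-literals and the true $Y$-variables would weakly block $\pi$.
\end{proof}

Peters also remarks that hardness persists when each goal mentions at most five other agents. The proof above does not give this refinement.

\section{Additive Hedonic Games}\label{sec:additive}

We now prove the main theorem of \cite{Peters2017}, with degree 8 in place of 10.

\begin{theorem}\label{thm:additive}
Deciding whether an additive hedonic game has a core-stable partition is $\Sigma_2^p$-complete, and so is deciding whether it has a strict-core-stable partition. Both problems remain hard for symmetric games of maximum degree at most $8$ whose valuations come from a fixed finite set.
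\end{theorem}
\begin{proof}
Let $\psi(X,Y)$ be as in Proposition~\ref{prop:restricted}, and let $z$ be a new variable. The \emph{clauses} of the game are those of $\psi$ together with the unit clauses $(z)$ and $(\bar z)$, which we do not add to $\psi$ itself. Arrange the clauses in a cycle.

The agents are the clauses, the literals over $X\cup Y\cup\{z\}$, a \emph{host} $h_c$ for each clause $c$, and a host $h_x$ for each $x\in X\cup\{z\}$. The sets $\{h_c,c\}$ and $\{h_x,x,\bar x\}$ are called \emph{clubs}. The non-zero valuations are symmetric and as follows.
\begin{itemize}
\item Inside clubs, $v(h_c,c)=21$, $v(h_x,x)=6$, $v(h_x,\bar x)=5$ and $v(x,\bar x)=-2$.
\item Consecutive clauses value each other at $10$.
\item A clause and a literal in it value each other at the literal's \emph{wage}. The wage is $9$ for $z$, $6$ for $\bar z$, $5$ for positive $X$-literals, and $2$ for all other literals.
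\item \emph{Enemies} value each other at $-100$. Complementary $Y$-literals are enemies, and a host is the enemy of every agent outside her club who has a friend inside it.
\end{itemize}
The wages in one clause sum to at most $9$. Nobody's positive valuations sum to more than $50$, so being with an enemy gives negative utility.

A clause has non-zero values for her own host, her two neighbours, their two hosts, and at most three more agents: her literals and, if one of them is in a club, that club's host. So her degree is at most $8$. Hosts have degree at most $6$, and literals at most $5$.

Table~\ref{tab:triangle} lists the connected coalitions of size at least two inside a club $\{h_x,x,\bar x\}$. Its first two rows will stand for ``true'' and ``false''.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{10pt}
\begin{tabular}{lccc}
\toprule
coalition & $h_x$ & $x$ & $\bar x$\\
\midrule
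$\{h_x,x,\bar x\}$ & 11 & 4 & 3\\
$\{h_x,x\}$ & 6 & 6 & --\\
$\{h_x,\bar x\}$ & 5 & -- & 5\\
\bottomrule\\
\end{tabular}
\caption{Utilities in the triangle, for $x\in X\cup\{z\}$.}
\label{tab:triangle}
\end{table}

Call a coalition \emph{admissible} if it is connected, contains no two enemies, and gives each of its clauses utility at least $21$. Call it \emph{large} if it contains no host, every clause, and at least one literal of every clause.

\medskip\noindent
\textbf{Lemma.} An admissible coalition $S$ is a singleton, lies inside a club, or is large.

\smallskip\noindent
\emph{Proof.} If $S$ contains a host, then $S$ lies inside her club, since by connectivity it would otherwise contain an enemy of hers. If $S$ contains no host and is not a singleton, then it contains a clause, since no two literals are friends. Without her host, a clause gets at most $10+9$ if a neighbour is missing, and at most $20$ if all her literals are missing. So each clause in $S$ has both neighbours and one of her literals in $S$. Going round the cycle shows that $S$ is large.~\hfill\qed

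\medskip\noindent
It remains to prove that three statements are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ has a dead end;
\item some partition is strict-core-stable;
\item some partition is core-stable.
\end{enumerate}

\noindent
(i) $\Rightarrow$ (ii): Take a dead end $\mathcal A$, and regard $z$ as true. Let $\pi$ consist of the pairs $\{h_c,c\}$, the triples $\{h_x,x,\bar x\}$ for true $x$, the pairs $\{h_x,x\}$ for false $x$, and singletons. Suppose that $S$ weakly blocks $\pi$. By (C1) we may take $S$ connected. In $\pi$, all utilities are non-negative and clauses get $21$, so $S$ is admissible. As somebody gains, $S$ is neither a singleton nor a coalition of $\pi$.

If $S$ lies inside a club, it is therefore a row of Table~\ref{tab:triangle} not used by $\pi$. But if $x$ is true, then $h_x$ loses in both other rows. If $x$ is false, then $x$ loses in the first row and $h_x$ in the third. So by the lemma, $S$ is large.

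A false $X$-literal gets $6$ in $\pi$ if positive and $3$ if negative. In $S$ she would get at most her wage, which is $5$ or $2$ respectively. Hence all $X$-literals in $S$ are true under $\mathcal A$. Since $S$ contains no complementary $Y$-literals and contains a literal of every clause, $\mathcal A$ has a satisfying extension. This is a contradiction.

\medskip\noindent
(ii) $\Rightarrow$ (iii): Every blocking coalition is weakly blocking.

\medskip\noindent
(iii) $\Rightarrow$ (i): By (C2), take a core-stable partition $\pi$ into connected coalitions. No two enemies are together, or a singleton would block. Every clause $c$ gets at least $21$: either she is with $h_c$, or $h_c$ is alone and $\{h_c,c\}$ would block if $c$ got less. So all coalitions of $\pi$ are admissible.

None of them is large. A large coalition contains $z$ and $\bar z$, gives $\bar z$ utility $6-2=4$, and leaves $h_z$ alone, so $\{h_z,\bar z\}$ would block. By the lemma, each coalition of $\pi$ is thus a singleton or lies inside a club. Also $\{h_z,\bar z\}\notin\pi$, since $\{h_z,z\}$ would block. Hence in $\pi$, clauses get $21$, $Y$-literals get $0$, $z$ gets at most $6$, and $\bar z$ gets at most $3$.

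Define $\mathcal A$ by making $x\in X$ true exactly if $\bar x$ is with $h_x$. If $x$ is true, then $x$ gets $4$ or $0$. If $x$ is false, then $\bar x$ gets $0$. So every true $X$-literal gets less than her wage.

Suppose that $\mathcal A$ has a satisfying extension. Let $S$ consist of all clauses, $z$, $\bar z$, and the literals true under the extension. In $S$, each clause gets at least $10+10+2=22$, $z$ gets $9-2=7$, $\bar z$ gets $6-2=4$, and every other literal gets at least her wage. So $S$ blocks $\pi$, a contradiction. Therefore $\mathcal A$ is a dead end.
\end{proof}

\section{Conclusions and Open Problems}

We have seen that one triangle suffices both to store a truth value in the strict core and to make the core empty. The two uses differ only in the wages offered to its literals.

The bound of 8 on the degree is attained only by clause agents, and we have not tried to optimise it. We do not know the smallest degree at which the two problems become $\Sigma_2^p$-hard, or whether that degree is the same for both. It would also be interesting to know whether an equally short proof exists for symmetric games with only three different valuations, as used by Ohta et al.\ \cite{Ohta2017} in the asymmetric case.

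\end{document}
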